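# Longest Unbordered Factors in Optimal Time on Packed Strings and over General Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieno recently showed that all longest unbordered factors of a length-$n$ string over a polynomially bounded integer alphabet can be found in $O(n)$ time. We improve this in two ways. For a packed string over an alphabet of size $\sigma$, we find all of them in optimal $O(n/\log_\sigma n)$ time. We also remove the integer-alphabet assumption: $O(n)$ time suffices to find all occurrences using order comparisons, and to find one using only equality tests. Both results rest on a new structure theorem for maximal unbordered factors.

## 1. Introduction

A *border* of a word is a nonempty proper prefix that is also a suffix. A nonempty word with no border is *unbordered*. For a word $T$ of length $n$, let $\mu(T)$ be the length of a longest unbordered factor (LUF), and let $\pi(T)$ be the smallest period. The relation between them has been studied since 1979 [2, 3, 4, 5].

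**Previous results.** Loptev, Kucherov and Starikovskaya [6] introduced the problem of computing $\mu(T)$. Gawrychowski, Kucherov, Sach and Starikovskaya [7] solved it in $O(n^{1.5})$ time. Kociumaka, Kundu, Mohamed and Pissis [8] obtained $O(n\log n)$ time, which is deterministic when combined with [9].

The best worst-case bound is due to Mieno [1], who finds all LUF occurrences in $O(n)$ time over an integer alphabet of size $n^{O(1)}$. His algorithm fills arrays of $n$ integers, so it takes $\Theta(n)$ time even on a binary string stored in $O(n/\log n)$ machine words. On a general alphabet with $\sigma$ distinct letters, it needs the letters renamed first. This costs $O(n\log\sigma)$ time with order comparisons and $O(n\sigma)$ time with equality tests.

**New results.** All algorithms are deterministic, all bounds are worst-case, and the model is the word RAM with $\Theta(\log n)$-bit words. A *packed* string uses $\lceil\log_2\sigma\rceil$ bits per letter.

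**Theorem 1.** Let $T\in[0,\sigma)^n$ be given in packed form, with $2\le\sigma\le n^{O(1)}$. In $O(n/\log_\sigma n)$ time one can compute $\mu(T)$ and a bit vector marking the starting positions of all LUF occurrences.

**Theorem 2.** Suppose that the letters of $T$ are accessible only through comparisons.

- **(a)** With equality tests alone, $\mu(T)$ and one LUF occurrence can be computed in $O(n)$ time.
- **(b)** With order comparisons, all LUF occurrences can be computed in $O(n)$ time.
- **(c)** With equality tests alone and at most $\sigma$ distinct letters, $2\le\sigma\le n$, the deterministic complexity of computing all LUF occurrences is $\Theta(n\log\sigma)$.

| Input | Output | From [1] | This paper |
|---|---|---|---|
| packed | all occurrences | $O(n)$ | $O(n/\log_\sigma n)$ |
| ordered alphabet | all occurrences | $O(n\log\sigma)$ | $O(n)$ |
| equality tests | one occurrence | $O(n\sigma)$ | $O(n)$ |
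| equality tests | all occurrences | $O(n\sigma)$ | $\Theta(n\log\sigma)$ |

The first three bounds are optimal because the whole input must be read: $\mu(a^n)=1$, and changing any letter increases it. We do not optimize the constants, which are large.

The main combinatorial ingredient is the following. Let $\operatorname{lce}(x,y)$ be the length of the longest common prefix of $T[x..n)$ and $T[y..n)$. Let $\operatorname{lcs}(x,y)$ be the length of the longest common suffix of $T[0..x)$ and $T[0..y)$. A *cut* is an integer in $[0,n]$. It is *free* if no square $UU$ is centered at it.

**Theorem 3.** Let $X=T[i..q)$ be unbordered and occur only once in $T$. Suppose every fragment properly containing it is bordered. Then $i$ and $q$ are free cuts, and
$$\min\{\operatorname{lcs}(i,q),\operatorname{lce}(i,q)\}\ \ge\ \frac{\min\{i,\,n-q\}}{20000}.$$

The statement about free cuts is essentially Mieno's endpoint lemma [1]. The inequality is new. It leaves only $O(n/i)$ candidate lengths for LUFs that start at positions of order $i$ and end at least as far from the right end.

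## 2. Preliminaries

A *fragment* $T[a..b)$ is a factor together with its position. It *recurs at shift* $p\ge1$ if $T[a..b)=T[a+p..b+p)$. A border $T[x..b)$ of $T[x..y)$ has *shift* $y-b$, and this shift is a period of $T[x..y)$. The *root* of a square $UU$ is $U$.

An *overlap* of words $P,S$ is a nonempty prefix of $P$ that is a suffix of $S$. A shortest overlap, a shortest border, and the root of a shortest square centered at a given cut are all unbordered. Distinct occurrences of an unbordered word are disjoint.

We use the following published results.

- **(R1)** If a LUF occurs twice in $T$, then $\mu(T)=\pi(T)$ [3, Corollary 2.13].
- **(R2)** The *local period* at a cut $W=uv$ is the least length of a nonempty word $z$ such that one of $z,u$ is a suffix of the other and one of $z,v$ is a prefix of the other. The cut is *critical* if its local period is $\pi(W)$. Every word of length at least 2 has a critical cut with $u,v$ nonempty [10]. The leftmost critical cut can be found in linear time with equality tests [11].
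- **(R3)** After $O(n/\log_\sigma n)$ deterministic preprocessing of a packed text, $\pi(T)$ can be found in $O(\log n)$ time, and the following *queries* take $O(1)$ time [9, 12]: lce, lcs, and internal pattern matching (IPM). Given fragments $A,B$ with $|B|<2|A|$, an IPM query returns the occurrences of $A$ in $B$ as an arithmetic progression.
- **(R4)** All runs (maximal repetitions) can be computed in $O(n)$ time with order comparisons [13], and in $O(n\log\sigma)$ time with equality tests [14]. The runs give all free cuts in $O(n)$ further time [1, Section 5]. Deterministically testing square-freeness requires $\Omega(n\log\sigma)$ equality tests [14].

We also use the Morris–Pratt algorithm [15], which needs only equality tests.

## 3. The structure theorem

### 3.1 Two lemmas on overlaps

**Lemma 4.** Let $F$ be a word and let $c\ne c'$ be letters. There is a prefix $F_1$ of $F$ with the following property. If $P$ begins with $cF$ and $S$ ends with $c'F_1$, then every overlap of $P,S$ is longer than $cF$.

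Symmetrically, $F$ has a suffix $F_2$ such that, if $P$ begins with $F_2c'$ and $S$ ends with $Fc$, then every overlap is longer than $Fc$.

*Proof.* Let $cF_1$ be the longest unbordered prefix of $cF$. Suppose the shortest overlap has length at most $|cF|$. Being unbordered, it is a prefix of $cF_1$, and hence a suffix of $c'F_1$. Since $c\ne c'$, it is a suffix of $F_1$. It is therefore a border of $cF_1$, a contradiction. ∎

An *overlap at the point $(x,y)$* is an overlap of $P[x..|P|)$ and $S[0..|S|-y)$. The next proof uses pairs of words whose occurrences cannot intersect, a device also used in [4, 1].

**Lemma 5.** Let $\ell\ge1$. If there is an overlap at every point of $[0,24\ell]^2$, then $P$ and $S$ have a common factor of length $\ell$.

*Proof.* Suppose they do not. Note that $|P|,|S|>24\ell$. Call a point $(x,y)$ of the square *good* if $x,y\le12w$, where $w$ is the length of its shortest overlap. The origin is good.

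Choose a good point with $w$ largest, and let $W$ be its shortest overlap. Then $w<\ell$. Move the origin to this point by deleting at most $12w$ letters from the start of $P$ and from the end of $S$. Now $P$ begins with $W$ and $S$ ends with $W$.

In the new coordinates, every point of $[0,12w]^2$ has a shortest overlap of length less than $2w$. Indeed, its original coordinates are at most $24w$, so otherwise it would be a better good point.

*Step 1. After deleting fewer than $w$ further letters from each word, $P$ begins with $Q^3$ and $S$ ends with $Q^3$, for some $Q$ with $w\le|Q|<2w$.*

If $w=1$, all the shortest overlaps just mentioned are single letters, and $Q=W$ works.

Otherwise take a critical cut $W=AB$ with $A,B$ nonempty. In any word, an occurrence of $A$ and an occurrence of $B$ are disjoint. Containment, or a suffix of $A$ equal to a prefix of $B$, would give a local period below $w$. A suffix of $B$ equal to a prefix of $A$ would give a border of $W$.

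List the occurrences of $A$ and $B$ in a word from left to right. A *cluster* is the fragment spanned by a maximal consecutive group of occurrences of the same type. Clusters are disjoint and alternate in type. Write
$$P=P_0G_0P_1G_1P_2\cdots,\qquad S=\cdots S_2H_1S_1H_0S_0,$$
where $P_j,S_k$ are the clusters and $G_j,H_k$ are the gaps. We have $P_0=A$ and $S_0=B$, and $G_0,H_0$ are empty. If $j\equiv k\pmod2$, then $P_j$ and $S_k$ have opposite types.

For such $j,k$, consider the point given by the start of $P_j$ and the end of $S_k$. Suppose it lies in $[0,12w]^2$, and let $O$ be its shortest overlap. Glue the two truncated words along $O$. In the resulting word, an occurrence of one type starts where $O$ starts, and an occurrence of the other type ends where $O$ ends. These occurrences are disjoint, so both lie inside $O$.

Thus $O$ has a positive even number of clusters. Four clusters would give $|O|\ge2w$, so there are exactly two. Reading them in $P$ and in $S$ shows that $P_{j+1}$ and $S_{k+1}$ exist, and
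$$O=P_jG_jS_k,\quad G_j=H_k,\quad P_j\text{ is a suffix of }S_{k+1},\quad S_k\text{ is a prefix of }P_{j+1}.\tag{1}$$

In particular, $|P_jG_j|$ and $|H_kS_k|$ are less than $2w$. Pair each $P_j$ with $S_0$ or $S_1$, and each $S_k$ with $P_0$ or $P_1$. By induction, all clusters with index at most 6 exist and have offset at most $12w$. So (1) holds for all $j,k\le6$ of equal parity.

Now let $1\le j,k\le6$ have opposite parity. Applying (1) to $(j,k-1)$ and $(j-1,k)$ shows that $P_j$ is a suffix of $S_k$ and that $S_k$ is a prefix of $P_j$. Hence $P_j=S_k$. Among the gaps with index at most 6, (1) also shows that the even ones are empty and the odd ones are equal.

Put $Q=P_1G_1S_1$, so that $w\le|Q|<2w$. Then $P$ begins with $AQ^3$ and $S$ ends with $Q^3B$. This proves Step 1.

*Step 2. There is a better good point.*

Make the deletions of Step 1, so that at most $13w$ letters have been deleted from each word. Put $p=|Q|$. Consider the longest prefix of $P$ and the longest suffix of $S$ that have period $p$, and let $t\ge3p$ be the smaller of their lengths.

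Since $Q^{\lfloor t/p\rfloor}$ is a common factor, $t<\ell+p<3\ell$. Both words are therefore longer than $t$. By symmetry, assume that the period breaks at $P[t]$.

Let $cF$ be the shortest suffix of $P[0..t+1)$ that is not a factor of $Q^\infty$, where $c$ is a letter. It has length at most $p+1$ and starts at some $x\le t$. The word $F$ occurs in $Q^\infty$ preceded by a letter $c'\ne c$. Take $F_1$ from Lemma 4. As $S$ ends with $Q^3$, an occurrence of $c'F_1$ ends at some distance $y<p$ from the end of $S$.

The point $(x,y)$ has original coordinates below $16\ell$, so it has a shortest overlap, say of length $w'$. By Lemma 4, this overlap begins with $cF$. It cannot lie inside the periodic suffix of $S$, so
$$w'>t-p\ge2p\ge2w.$$
Hence $t<\frac32w'$, and the original coordinates of the point are at most $13w+t\le8w'$. The point is good, which contradicts the choice of $w$. ∎

### 3.2 Proof of Theorem 3

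Put $m=q-i$ and $f(x)=\operatorname{lce}(x,q)$. Every border of a fragment containing $X$ has shift at least $m$, since $X$ has no smaller period.

For $x<i$, let $S_x$ be a border of $T[x..q)$. Its shift is at least $m$, so $|S_x|\le i-x$. Since $X$ does not occur in $T[0..i)$, the word $S_x$ is a proper suffix of $X$. Symmetrically, for every $y>q$, the word $T[q..y)$ ends with a nonempty proper prefix of $X$.

If a square started at $x$ and had center $i$, then $S_x$ would be a border of $X$. So $i$ is free, and symmetrically so is $q$.

Also, $S_x$ cannot occur at $q$, since it would then end with a nonempty proper prefix of $X$. Thus
$$f(x)<|S_x|\le i-x\qquad(x<i).\tag{2}$$

By symmetry it remains to bound $\operatorname{lcs}(i,q)$. Let $r=\min\{i,n-q\}$, and assume $r\ge1$. Replace $T$ by $T[i-r..q+r)$. This preserves the hypotheses and cannot increase $\operatorname{lcs}(i,q)$. Now $i=n-q=r$. Put $h=\operatorname{lcs}(i,q)$.

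**Claim A.** *If $x<i$ and $0\le g\le\operatorname{lcs}(x,q)$, there are cuts $v,x'$ with*
$$x-g\le v\le x+f(x),\qquad v+g<x'\le i,\qquad \operatorname{lcs}(x',q)\ge x'-v,\qquad f(x')>f(x).$$

Write $f=f(x)$. By (2), $f<n-q$, so the letters $c=T[q+f]$ and $c'=T[x+f]$ exist and differ. Apply the second part of Lemma 4 to
$$F=T[q-g..q+f)=T[x-g..x+f),$$
and set $v=x+f-|F_2|$. By (2), $v<i$.

The fragment $T[v..q+f+1)$ therefore has a border, with some shift $p\ge m$. By Lemma 4, this border is longer than $Fc$. The cut $x'=q-p$ has all the stated properties.

**Claim B.** *For every $x<i$, both $\operatorname{lcs}(x,q)<h$ and $f(x)<h$.*

Suppose the first inequality fails. Among the $x<i$ with $\operatorname{lcs}(x,q)\ge h$, choose one maximizing $f(x)$. Claim A with $g=h$ gives $x'\le i$ with $\operatorname{lcs}(x',q)>h$ and $f(x')>f(x)$. Then $x'\ne i$ by the definition of $h$, which contradicts the choice of $x$.

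Consequently $|S_x|\le\operatorname{lcs}(x+|S_x|,q)\le h$, and (2) gives the second inequality. In particular $h\ge1$. (The first inequality is a variant of the key lemma of [1].)

Suppose now, for a contradiction, that $r>20000h$.

**Claim C.** *Some word of length $3h$ occurs twice in $T[0..i)$.*

Let $S=T[q..q+97h)$. For each $u\in\{0,200h,\dots,95\cdot200h\}$, let $P_u=T[u..u+200h)$. These are 96 disjoint fragments of $T[0..i)$.

Take $x\in[u,u+96h]$ and $y\in[q+h,q+97h]$. The fragment $T[x..y)$ has a border, with some shift $p\ge m$. Suppose its length is at least $y-q$. Then $x'=q-p$ lies in $[x,i]$ and $f(x')\ge h$. Claim B forces $x'=i$, and hence $\operatorname{lcs}(i,q)\ge i-x>h$, which is false.

So the border is shorter than $y-q$, and its two copies lie in $P_u$ and $S$. Lemma 5 with $\ell=4h$ now gives a common factor of $P_u$ and $S$ of length $4h$. It contains one of the 94 words $S[jh..(j+3)h)$ with $0\le j\le93$. Two of the fragments $P_u$ contain the same such word, which proves the claim.

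**Conclusion.** Let $x_1<x_2$ be the starts of the two occurrences. The fragment $T[x_1..x_2+3h)$ has period $x_2-x_1$. By Claim B, for $x<i$ the value $f(x)$ depends only on $T[x..x+h)$. Hence the maximum of $f$ on $[x_1,x_2+2h]$ is attained at some $x\in[x_1,x_2)$.

Apply Claim A to $x$ with $g=0$. By Claim B and the definition of $h$,
$$x\le v<x+h,\qquad 0<x'-v\le\operatorname{lcs}(x',q)\le h.$$
Thus $x'\in[x_1,x_2+2h]$ and $f(x')>f(x)$, a contradiction. ∎

## 4. Generating candidates

### 4.1 Two reductions

First, **we may assume $n<2\pi$**, where $\pi=\pi(T)$. Otherwise let $T'=T[0..2\pi-1)$. It contains every conjugate of the primitive word $T[0..\pi)$, and one of these conjugates is unbordered [10]. Hence $\mu(T)=\mu(T')=\pi(T')=\pi$. We solve the problem for $T'$ and repeat its occurrences with period $\pi$.

When $n<2\pi$, every LUF occurs only once. Two occurrences would be disjoint and, by (R1), of length $\pi$. So Theorem 3 applies to every LUF.

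Second, call a LUF occurrence $T[i..q)$ *left* if $i\le n-q$. It suffices to search a family of unbordered fragments that contains all left LUFs, and then do the same for the reversal of $T$.

### 4.2 Long borders and long squares

As in [7], we treat short and long borders separately.

**Lemma 6.** Let $A$ be a fragment of length $\lambda$, and let $J$ be an interval of positive shifts. With $O(1+|J|/\lambda)$ queries, one can list $O(1+|J|/\lambda)$ shifts at which $A$ recurs. The list includes every $p\in J$ at which some unbordered fragment containing $A$ recurs.

*Proof.* IPM queries give the shifts of $A$ in $J$ as $O(1+|J|/\lambda)$ progressions. Keep those with one element.

Any other progression has difference $\rho<\lambda$, and $\rho$ is a period of $A$. Using lce and lcs, extend $A$ to a maximal fragment $T[z..z')$ with period $\rho$. Likewise extend the union of the occurrences in the progression to $T[u..u')$.

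An unbordered fragment containing $A$ does not have period $\rho$, so it contains position $z-1$ or position $z'$. If it recurs at a shift $p$ in this progression, the break in the period recurs too. Hence $p=u-z$ or $p=u'-z'$. Keep those of these two values that belong to the progression. ∎

The next lemma is in the style of Main and Lorentz [16].

**Lemma 7.** For $1\le\rho\le n$, one can find $O(n/\rho)$ intervals of square centers that cover every cut whose shortest centered square has root length in $[\rho,2\rho)$. This takes $O(n/\rho)$ time given (R3), or $O(n)$ time with equality tests alone.

*Proof.* Split $T$ into consecutive fragments of length $\lceil\rho/2\rceil$. The first half of such a shortest square is unbordered and contains one of them, say $A$.

For each $A$, treat the fragment extending $4\rho$ letters beyond $A$ on each side as the text. Lemma 6 with $J=[\rho,2\rho)$ gives $O(1)$ shifts $p$. For each of them, extend $A$ to a maximal fragment $T[a..b)$ recurring at shift $p$. Report the interval of centers $[a+p,b]$ if it is nonempty.

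With equality tests alone, each query takes $O(\rho)$ time by direct comparison or Morris–Pratt. ∎

**Lemma 8.** Let $I=[c,c+\lambda)$ with $c+2\lambda\le n$. There is a step function $s$ with $O(n/\lambda)$ steps such that, for $i\in I$ and $i<y\le n$:

- if $i\ge s(y)$, then $T[i..y)$ is bordered;
- if $T[i..y)$ has shortest border $T[i..b)$ with $b\ge c+2\lambda$, then $i\ge s(y)$.

Given (R3), it can be computed in $O(n/\lambda)$ time, plus the time to sort $O(n/\lambda)$ integers of size $O(n)$.

*Proof.* Apply Lemma 6 to $A=T[c+\lambda..c+2\lambda)$ and all positive shifts. For each listed $p$, extend $A$ to a maximal fragment $T[a_p..b_p)$ recurring at shift $p$. Define
$$s(y)=\min\{a_p:\ c+2\lambda+p\le y\le b_p+p\},\qquad\min\emptyset=\infty.$$

If $i\ge s(y)$ and $p$ attains the minimum, then $T[i..y-p)$ is a border of $T[i..y)$. Conversely, a shortest border $T[i..b)$ with $b\ge c+2\lambda$ is unbordered and contains $A$. So $p=y-b$ is listed, and $s(y)\le a_p\le i$.

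To compute $s$, sort the interval endpoints and process the intervals by increasing $a_p$. Skip the elementary intervals that already have a value, using linear-time interval union–find [17]. ∎

### 4.3 Blocks and segments

Put $C=2^{16}$. A *block* is an interval $I=[c,c+\lambda)$ such that $\lambda$ is a power of two, $\lambda$ divides $c$,
$$C\lambda\le c<2C\lambda,\qquad\text{and}\qquad c\le n/2.$$
The blocks are disjoint and cover all positions in $[C,n/2]$. There are $O(1)$ blocks of each length. The *window* of $I$ is $W_I=T[c-2\lambda..c+3\lambda)$.

We need two facts.

**(W1)** *If a left LUF starts at $i\in I$, then $i$ is free and $W_I$ recurs at shift $\mu(T)$.*

This follows from Theorem 3, since $i/20000>3\lambda$.

**(W2)** *If $W_I$ recurs at shift $m$, and $i\in I$ is a free cut of $W_I$, then $T[i..i+m)$ has no border shorter than $2\lambda$.*

Indeed, a border of length $\beta<2\lambda$ would give
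$$T[i..i+\beta)=T[i+m-\beta..i+m)=T[i-\beta..i),$$
which is a square inside $W_I$ centered at $i$.

For each block $I$, we run the following procedure.

1. Find by IPM all shifts at which $W_I$ recurs. If two of them differ by at most $\lambda$, output nothing. This is checked before expanding the progressions.
2. Otherwise compute $s$ from Lemma 8. For each shift $m$ and each step $Y$ of $s$ that meets $I+m$, form the interval
$$J=\{i\in I:\ i+m\in Y,\ i<s(i+m)\}.$$
If it is nonempty, output the *segment* $(m,J)$.

In step 2 the intervals $I+m$ are disjoint. A merge of sorted lists therefore produces $O(n/\lambda)$ segments in $O(n/\lambda)$ time. We radix sort for all blocks together, which adds only $O(\sqrt n)$ to the total time.

**Lemma 9.** Let $i\in I$.

- *Soundness.* If $i\in J$ for a segment $(m,J)$, and $i$ is a free cut of $W_I$, then $T[i..i+m)$ is unbordered.
- *Completeness.* If $i$ is free, $T[i..i+m)$ is unbordered, and $W_I$ recurs at shift $m$, then $i\in J$ for some segment $(m,J)$.

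*Proof.* For soundness, Lemma 8 shows that a shortest border would be shorter than $2\lambda$, which (W2) excludes.

For completeness, suppose that step 1 rejects the block. Then $W_I$ has a period at most $\lambda$, so no cut in $I$ is free. Hence step 2 is run, and Lemma 8 gives $i<s(i+m)$. ∎

Lemma 9 holds for every text, whether or not $n<2\pi$.

## 5. Packed strings: proof of Theorem 1

Compute $\pi(T)$ by (R3) and apply the first reduction. If the reduced string has length at most $\sqrt n$, use Theorem 2(b), whose proof does not depend on this section. Otherwise the logarithm of its length is $\Theta(\log n)$, so it suffices to prove the bound for the reduced string. A bit vector can be repeated periodically in $O(n/\log n)$ time by doubling.

Fix a sufficiently small constant $\varepsilon>0$. If $\sigma>n^\varepsilon$, the claimed bound is $\Theta(n)$, and we again use Theorem 2(b). Otherwise put
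$$\tau=\lfloor\varepsilon\log_\sigma n\rfloor=\Theta(\log_\sigma n),$$
and let $K$ be the power of two in $[n^\varepsilon,2n^\varepsilon)$. We may assume $C\le K\le n/2$.

All lookup tables below are built by brute force in $n^{O(\varepsilon)}=O(\sqrt n)$ time. Table lookup also reverses the packed string, or a bit vector, in $O(n/\tau)$ time.

**Free cuts.** A table indexed by $3\tau$ letters tells which of the middle $\tau$ cuts are centers of squares with root shorter than $\tau$. The $O(\tau)$ cuts near the ends of $T$ are checked directly.

For longer roots, apply Lemma 7 with $\rho=\tau,2\tau,4\tau,\dots$. This gives $O(n/\tau)$ intervals, which we radix sort and merge. We obtain the bit vector of free cuts in $O(n/\tau)$ time. With sampled prefix counts and a table, we can then test in $O(1)$ time whether an interval contains a free cut.

**Starting positions $i\ge K$.** Since $K$ is a power of two, no block straddles $K$. The blocks with $c\ge K$ have $\lambda\ge K/C$. They produce $O(n/K)$ segments in $O(n/K+\sqrt n)$ time.

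Keep the segments that contain a free cut. By Lemma 9 and (W1), their free cuts describe only unbordered fragments, including all left LUFs with $i\ge K$.

**Starting positions $i<K$.** Fragments $T[i..y)$ with $y<2K$ are checked by brute force. For the others, compute $s$ from Lemma 8 with $I=[0,K)$.

For $y\ge2K$, let $g(y)$ be the least $i<K$ such that no word $T[i..b)$ with $i<b<2K$ is a suffix of $T[0..y)$. Put $g(y)=\infty$ if there is no such $i$. By Lemma 8, an unbordered fragment $T[i..y)$ with $i<K$ exists exactly when
$$g(y)<\min\{s(y),K\}.\tag{3}$$
In that case the longest one is $T[g(y)..y)$.

Define the *state* at $y$ to be the longest suffix of $T[0..y)$ that is a factor of $T[0..2K)$. There are $O(K^2)$ states. The state determines $g(y)$, and together with $T[y]$ it determines the next state.

Build a table indexed by a state, a value of $\min\{s,K\}$, and a chunk of $\tau$ letters. It returns the state after the chunk. It also returns the maximum of $y-y_0-g(y)$ over the cuts $y$ of the chunk that satisfy (3), where $y_0$ is the start of the chunk.

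Scan $T[2K..n)$ with one lookup per chunk. Process a chunk letter by letter if $s$ changes inside it or if it is incomplete. The total time is $O(n/\tau+\tau n/K)=O(n/\tau)$.

**Reporting.** After doing this for $T$ and its reversal, the largest length found is $\mu=\mu(T)$.

In each direction, the segments $(\mu,J)$ have disjoint intervals $J$. Copy the corresponding parts of the free-cut vector into the output, in $O(n/K+n/\log n)$ time.

At most $K$ chunks attain $\mu$, since distinct fragments of the same length have distinct starts. Rescan these chunks letter by letter and mark their occurrences, together with any found by brute force. Finally, reverse and shift the vector obtained for the reversal, and take the union of the two vectors. ∎

## 6. General alphabets: proof of Theorem 2

We cannot afford to rename the letters. Instead, we build an integer string that records only some of the equalities between them.

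### 6.1 Partial renaming

Every prefix $T[0..\gamma)$ has a unique factorization into unbordered prefixes of $T$ [3]. It is obtained from right to left by removing the shortest nonempty prefix of $T$ that ends at the current cut. It is unique because, if two different unbordered prefixes ended at the same cut, the shorter would be a border of the longer.

Call these factors the *pieces* of $T[0..\gamma)$. The border array gives the shortest border of every prefix in $O(n)$ total time. After that, the pieces of $T[0..\gamma)$ take $O(\gamma)$ time to find. Let $Z=\{0=z_0<z_1<\dots<z_t=n\}$ be the boundaries of the pieces of $T$.

**Lemma 10.** Fix a constant $D\ge1$. In $O(n)$ time, using equality tests, one can construct $\hat T\in[0,n)^n$ such that:

1. If $\hat T[x]=\hat T[y]$, then $T[x]=T[y]$.
2. If $T[0..b)$ recurs at shift $p$, so does $\hat T[0..b)$.
3. If $T[a..b)$ recurs at shift $p$, with $b-a\ge b/D>0$ and $[p,p+b]\cap Z\ne\emptyset$, then $\hat T[a..b)$ recurs at shift $p$.

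*Proof.* We build a graph on the positions of $T$ with $O(n)$ edges, each joining equal letters. Let $\hat T[x]$ be the number of the component of $x$. This gives property 1. Say that two equal fragments are *linked* if their corresponding positions are connected.

Given fragments $F,G$, we can link every occurrence in $G$ of a prefix of $F$ to that prefix, using $O(|F|+|G|)$ time and edges. To do so, run Morris–Pratt and add the following edges whenever their targets exist.

- Join the last position of each prefix of $F$ to the last position of its longest border, viewed as a prefix of $F$.
- Join each position of $G$ to the last position of the longest prefix of $F$ that ends there within $G$.

All prefixes ending at a given position lie on one border chain, so these edges suffice. The same can be done for suffixes of $F$.

For each power of two $M<2n$, let $\Gamma_M$ be the set of multiples of $\lceil M/(4D)\rceil$ in $[0,\min\{M,n\}]$. It has $O(1)$ elements. We add three families of edges, clipping fragments to $T$ where necessary.

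**(E1)** Link every occurrence of a prefix of $T$ to that prefix. This gives property 2.

**(E2)** Consider each piece $U$ of $T$, each of its two boundaries $z$, each $M\le4D|U|$, and each $\gamma\in\Gamma_M$. Link the prefixes of $T[\gamma..M)$ and the suffixes of $T[0..\gamma)$ to their occurrences in $T[z-M..z+M)$. The cost for $U$ is a geometric sum, bounded by $O(|U|)$.

**(E3)** Collect the distinct words that are pieces of $T$, or pieces of some $T[0..\gamma)$ with $\gamma\in\bigcup_M\Gamma_M$. Their total length is $O(n)$. They are prefixes of $T$ with distinct lengths, so there are $k=O(\sqrt n)$ of them.

Insert their reversals into a trie, scanning child lists with equality tests. One insertion makes at most $k$ unsuccessful tests, because the rejected children root disjoint subtrees. The trie thus takes $O(n+k^2)=O(n)$ time to build.

For each collected word $T[0..v)$ and each $1\le d\le v$, assign position $v-d$ to the node at depth $d$ on the path of that word. Connect the positions assigned to each node by a star. Together with (E1), this links the common suffixes of any two occurrences of collected words.

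We now prove property 3. Choose $M$ with $b\le M<2b$, so that $b-a>M/(2D)$. Let $U$ be the piece of $T$ containing position $a+p$.

*Case 1: $|U|\ge M/(4D)$.* The interval $[p,p+b]$ contains $a+p$ and an element of $Z$. It therefore contains a boundary $z$ of $U$. So $T[a+p..b+p)$ lies in $T[z-M..z+M)$.

Choose $\gamma\in\Gamma_M\cap[a,b]$. Then (E2) links both $T[a..\gamma)$ and $T[\gamma..b)$ to their shifted copies.

*Case 2: $|U|<M/(4D)$.* Let $z$ be the right boundary of $U$, and put $x=z-p$. Then $a<x$ and $b-x>M/(4D)$, so there is some $\gamma\in\Gamma_M\cap[x,b]$.

The word $T[x..b)=T[z..b+p)$ is a product of prefixes of $T$. Hence (E1) links these two fragments.

Its prefix $T[x..\gamma)$ is also a product of prefixes of $T$, and therefore of unbordered prefixes. By uniqueness, $x$ is a piece boundary of $T[0..\gamma)$. Let $U'$ be the piece ending at $x$.

The word $T[a..x)$ is a suffix of $U$. If $|U'|<x-a$, then $U'$ would be both a proper suffix and a prefix of $U$, which is impossible. So $T[a..x)$ is a common suffix of $U'$ and $U$. By (E3) and (E1), it is linked to $T[a+p..z)$. ∎

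Construct $\hat T$ with $D=2C$. Preprocess it by (R3), and generate its segments for all blocks. This takes $O(n+\sum_\lambda n/\lambda)=O(n)$ time. Discard the segments with $m<z_1$. Note that $\mu(T)\ge z_1$, since the first piece is unbordered.

Below, $W_I$ always denotes the window in the original string $T$.

**Lemma 11.** The remaining segments have the following properties.

- *Soundness.* If $(m,J)$ is a segment of block $I$, and $i\in J$ is a free cut of $W_I$, then $T[i..i+m)$ is unbordered.
- *Completeness.* If a left LUF of $T$ starts at $i\ge C$, then $i\in J$ for some segment $(\mu(T),J)$.

*Proof.* We first show:
$$\text{if }\hat T[i..y)\text{ is unbordered and }y>z_1,\text{ then }[y-i,y)\cap Z\ne\emptyset.\tag{4}$$
Let $z\ge z_1$ be the last element of $Z$ below $y$. The prefix $T[0..y-z)$ recurs at shift $z$, and by property 2 the same holds in $\hat T$. If $y-z>i$, then $\hat T[i..y-z)$ is a border of $\hat T[i..y)$. This proves (4).

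*Completeness.* Let $i\in I$ and $m=\mu(T)$. By (W1) and property 1, the cut $i$ is free in $\hat T$, and $\hat T[i..i+m)$ is unbordered. By (4), $Z$ meets $[m,m+i)$.

By (W1), $W_I$ recurs at shift $m$ in $T$. Property 3 applies with $a=c-2\lambda$, $b=c+3\lambda$ and $p=m$, so the window also recurs in $\hat T$. Now apply Lemma 9 to $\hat T$.

*Soundness.* Put $y=i+m>z_1$. By property 1 and Lemma 9, $\hat T[i..y)$ is unbordered. Also by property 1, $W_I$ recurs at shift $m$ in $T$.

Suppose $T[i..b)$ is a border of $T[i..y)$, with shift $p=y-b$. By (W2), $b-i\ge2\lambda>i/C$, so $b-i\ge b/D$. By (4), $Z$ meets $[y-i,y)\subseteq[p,p+b]$. Property 3 now makes $\hat T[i..b)$ a border of $\hat T[i..y)$, a contradiction. ∎

The $O(1)$ starting positions $i<C$ are handled by computing the border array of each $T[i..n)$. It remains to find free cuts in the segments.

### 6.2 Parts (b) and (c)

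Compute all free cuts of $T$ by (R4). Prefix counts tell which segments contain one. Doing this for $T$ and its reversal determines $\mu(T)$. Then report the free cuts in the segments $(\mu(T),J)$, which are disjoint in each direction, together with the occurrences having $i<C$. This proves both upper bounds.

For the lower bound in (c), take any word $V$ and a new letter $\#$, and let $T=V\#V$. It has period $|V|+1$ and the unbordered prefix $V\#$, so $\mu(T)=|V|+1$.

Its fragments of that length are $V[i..|V|)\,\#\,V[0..i)$ for $0\le i\le|V|$. A border cannot contain the unique $\#$, so such a fragment is bordered exactly when a square of $V$ is centered at $i$. Thus all these fragments are LUF occurrences if and only if $V$ is square-free. The lower bound follows from (R4). ∎

### 6.3 Part (a)

By (R4), equality tests cannot find all free cuts in linear time. We only need one in each segment.

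**Lemma 12.** Given a word $V$ and a cut $\alpha$, the first free cut at or after $\alpha$ can be found in $O(|V|+1)$ time with equality tests.

*Proof.* Let $\vdash$, $\#$ and $\dashv$ be new letters. Let $H$ be the prefix of ${\vdash}V$ of length $\alpha$, and put
$$V'={\vdash}\,V\,\#\,H\,{\dashv}.$$
The last letter is unique, so $\pi(V')=|V'|$. For the same reason, a cut $V'=uv$ with $u,v$ nonempty is noncritical exactly when a square is centered there or $u$ occurs in $v$.

Consider the cut with $u={\vdash}V[0..x)$. A square centered there contains no new letter, so it is a square of $V$. The word $u$ occurs in $v$ exactly when it is a prefix of $H$, that is, when $x<\alpha$.

Cut $0$ of $V'$ is noncritical, and cut $|V|$ of $V$ is free. Hence the leftmost critical cut of $V'$ gives the answer, and (R2) finds it. ∎

**Lemma 13.** Given a word of length $M$ and $k\ge1$ intervals of cuts, one can find a free cut in every interval that has one in $O(M\log(2k)+k)$ time with equality tests.

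*Proof.* Put $g=\lceil M/k\rceil$. Apply Lemma 7 for $\rho=g,2g,4g,\dots$ up to $M$. In $O(M\log(2k))$ time this marks $O(k)$ intervals of square centers. An unmarked cut is either free or the center of a square with root shorter than $g$.

Split the cuts at the endpoints of the input intervals and the marked intervals. This gives $O(k)$ elementary intervals.

For each unmarked elementary interval $E$, take the fragment extending $g$ letters beyond $E$ on both sides, clipped to the word. A cut of $E$ is free in the word exactly when it is free in this fragment. So one application of Lemma 12 finds a free cut in $E$ or shows that there is none.

These fragments have total length $O(M+kg)=O(M+k)$. A successor array over the cuts found then answers all the input intervals. ∎

For each block $I$ that has segments, apply Lemma 13 to $W_I$ and the intervals of those segments. Here $M=5\lambda$ and $k=O(n/\lambda)$. The total time is
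$$\sum_{\lambda=1,2,4,\dots;\ \lambda\le n}O\!\left(\lambda\log\frac{2n}{\lambda}+\frac n\lambda\right)=O(n).$$

By Lemma 11, each cut found gives an unbordered fragment of $T$. Every left LUF with $i\ge C$ lies in a segment, and its start is free by (W1). That segment therefore yields an unbordered fragment of length $\mu(T)$.

Return the longest fragment found for $T$ or its reversal, including those with $i<C$. It is a LUF, which completes the proof of Theorem 2. ∎
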